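\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{klem}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{--}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\red}{red}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\kp}{\kappa_\fp}
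\newcommand{\ud}{\overline d}
\newcommand{\ld}{\underline d}

\title[Primitive points and linear dependence modulo primes]{Primitive points and linear dependence modulo primes on a simple abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a geometrically simple abelian variety with complex multiplication, of any dimension, over a number field. Assume the generalised Riemann hypothesis. Barring an obstruction at the prime $2$, we prove that on all but finitely many quadratic twists of $A$, every point of infinite order generates the group of points modulo $\fp$ for a set of primes $\fp$ of positive upper density. For almost all subgroups $X$ of the Mordell--Weil group of $A$ and all points $P$, we determine up to an arbitrarily small error the upper density of the primes modulo which $P$ belongs to $X$. For all geometrically simple abelian varieties we obtain a similar result on points of maximal order.
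\end{abstract}

\maketitle

\section*{Introduction}

Consider an abelian variety $A$ over a number field $k$, with reduction maps $\red_\fp:A(k)\to A(\kp)$ at the primes $\fp$ of good reduction. To a subgroup $X$ and a point $P$ of $A(k)$ we attach the set
$$S(X,P):=\{\fp \mid \red_\fp(P)\in\red_\fp(X)\}.$$
Jossen proved that for geometrically simple $A$ this set has density $1$ only if $P\in X$. He then asked what its density is in general (\cite{Jos}, Question 2). Chebotarev's theorem provides an upper bound. For each $m\geq1$ the primes with $\red_\fp(P)\in\red_\fp(X)+mA(\kp)$ have a density, and we write $\delta(X,P)$ for the infimum of these densities. One expects that $S(X,P)$ has density $\delta(X,P)$ when $X$ is infinite.

The difficulty lies in the lower bound, which is a problem of the same kind as Artin's conjecture on primitive roots. Following Lang and Trotter \cite{LT}, call $Q\in A(k)$ \emph{primitive} modulo $\fp$ if $\red_\fp(Q)$ generates $A(\kp)$, and let $S(Q)$ be the set of these primes. It is contained in $S(X,P)$ for every $P$ and every $X$ containing $Q$. Its expected density $\delta(Q)$ is the infimum over $m$ of the density of the primes for which $Q$ generates $A(\kp)/mA(\kp)$.

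We write $\ud$ for upper natural density, and GRH for the Riemann hypothesis for Dedekind zeta functions. Quadratic twists are indexed by the characters $\Gal(\overline k|k)\to\{\pm1\}$. We shall prove:

\begin{mainthm}
Assume GRH. Let $A$ be a geometrically simple abelian variety of dimension $g$ over a number field $k$, such that $E:=\End_k(A)\otimes\IQ$ is a field of degree $2g$.
\begin{enumerate}
\item For all but finitely many quadratic twists $B$ of $A$, every point $Q\in B(k)$ of infinite order generates a subgroup of $B(\kp)$ of index dividing $4^g$ for a set of primes $\fp$ of positive upper density. If some element of $\Gal(\overline k|k)$ fixes no nonzero point of $A[2]$, the same holds with index $1$.
\item Let $B_1,\ldots,B_n$ be any number of distinct quadratic twists of $A$, and let $Q_i\in B_i(k)$ be of infinite order. Then
$$\sum_{i=1}^n\big(\delta(Q_i)-\ud(S(Q_i))\big)\leq 4g(2g-1),$$
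and all terms are nonnegative. The same holds for the differences $\delta(X_i,P_i)-\ud(S(X_i,P_i))$, for any infinite subgroups $X_i$ and points $P_i$ of $B_i(k)$.
\item Suppose that $V:=A(k)\otimes\IQ$ is nonzero, and set $s:=\min(2g,\dim_EV)$. For every $\varepsilon>0$ there are finitely many $E$--subspaces of $V$ of dimension less than $s$ such that
$$\delta(X,P)-\varepsilon\leq\ud(S(X,P))\leq\delta(X,P)$$
for all $P\in A(k)$ and all subgroups $X\subseteq A(k)$ whose image in $V$ lies in none of them. If $X$ spans an $E$--subspace of dimension at least $s$, then $S(X,P)$ has natural density $\delta(X,P)$.
\end{enumerate}
\end{mainthm}

The condition on $A[2]$ in (1) is necessary: without it almost all reductions have even order, and a point of $2B(k)$ is not primitive for them. The subspaces in (3) are proper, so (3) applies to $X=\IZ Q$ for $100\%$ of the points $Q$ ordered by height. Here is an example. Fix an odd prime $q$. For all but finitely many squarefree integers $d$, every rational point of infinite order on the Jacobian of
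$$dy^2=x^q+2$$
is primitive modulo a set of prime numbers of positive upper density (Corollary \ref{Cor:Example}). Without complex multiplication we prove the analogue of (1) for every geometrically simple abelian variety, with the order of $B(\kp)$ replaced by its exponent (Theorem \ref{Thm:General}).

These results fall short of the full conjectures. In small rank they concern upper densities, and the proof does not identify the exceptional twists and subspaces. As for GRH, proofs of it have recently been announced; see \cite{Liu} and the work of OpenAI quoted there. I have not checked them, and keep GRH as a hypothesis.

I know of no earlier result, even under GRH, which produces infinitely many primes of primitivity for a point on a geometrically simple abelian variety of dimension at least $2$ over a number field. For the multiplicative group, the two densities were determined under GRH by Hooley \cite{Hoo} and by Stephens, Moree and Stevenhagen \cite{MS}. Also under GRH, Gupta and Murty \cite{GM86} treated elliptic curves with complex multiplication at split primes, where no exceptions occur, and subgroups of large rank on other elliptic curves; see also \cite{AGM}. In higher dimension, Virdol \cite{Vir} and Hess and Tomczak \cite{HT} study the much weaker property that the quotient of $A(\kp)$ by given points has at most $2g-1$ cyclic factors. Densities of conditions involving finitely many primary components of $A(\kp)$ are studied in \cite{LP,BP}.

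Let me outline the proof. As Hooley did, we consider the primes $\fp$ of norm at most $x$ and sort the prime factors $\ell$ of the index of $Q$ in $A(\kp)$ by size. Kummer theory and GRH dispose of those up to about $x^{1/2}$. For $g=1$ a height estimate then takes over. For $g\geq2$ the group $A(\kp)$ has about $x^g$ elements, and a wide range of $\ell$ remains which we cannot control for any single point. Instead we show that this range affects only boundedly many points at a time. There are three steps. First, by the theory of complex multiplication, the failure of cyclicity at $\ell$ is a condition of codimension two on a generator of $\fp$, so Ekedahl's sieve removes it. Secondly, an interpolation determinant shows that $2g$ independent points are almost never all divisible by the same large prime factor of $\#A(\kp)$. Thirdly, $\#A(\kp)$ has at most $2g$ large prime factors. Hence at most $2g(2g-1)$ points are affected, and points on different twists are automatically independent. Proving that one of several elements must be primitive goes back to Gupta and Murty \cite{GM84} and Heath-Brown \cite{HB}.

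\tableofcontents

\section{On reductions and Kummer theory}

This section describes the reduction of a point in terms of Galois representations, and deals with the small prime factors of its index. It does not use GRH.

\begin{para}{\bf Notation:}
Throughout, $A$ is a geometrically simple abelian variety of dimension $g\geq 1$ over a number field $k$, and $\Gamma:=\Gal(\overline k|k)$. Primes $\fp$ are always of good reduction for the varieties at hand, and $\ell$ denotes a prime number. We write $\ld$ for lower natural density. A positive integer is \emph{$y$--smooth} if it has no prime factor greater than $y$. For $Q\in A(k)$ with reduction of order $o_\fp(Q)$ we set
$$i_\fp(Q):=\frac{\#A(\kp)}{o_\fp(Q)},\qquad j_\fp(Q):=\frac{\#\red_\fp(A(k))}{o_\fp(Q)},\qquad e_\fp(Q):=\frac{\text{exponent of }A(\kp)}{o_\fp(Q)}.$$
The last two integers divide the first. Implied constants may depend on the varieties, fields and points under consideration, but never on $x$, $y$ or $\ell$.
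\end{para}

\begin{para}\label{Par:Kummer}
Let $Q\in A(k)$ and $m\geq 1$, and choose $Q'\in A(\overline k)$ with $mQ'=Q$. The action of $\Gamma$ on the $m$--torsion of the 1--motive $[\IZ\to A]$ defined by $Q$ amounts to the homomorphism
$$\rho_{m,Q}:\Gamma\longrightarrow A[m]\rtimes\Aut(A[m]),\qquad\sigma\longmapsto(\sigma Q'-Q',\sigma).$$
It is unramified at $\fp\nmid m$. Let $\varphi$ be a Frobenius element at such a prime. Then $A(\kp)[m]\cong A[m]^\varphi$ and $\#A(\kp)\equiv\det(\varphi-1)\bmod m$. The Kummer sequence over $\kp$ and Lang's theorem give an isomorphism
\begin{equation}\label{Eq:Kummer}
A(\kp)/mA(\kp)\;\cong\;A[m]/(\varphi-1)A[m]
\end{equation}
which sends $\red_\fp(Q)$ to the class of $\varphi Q'-Q'$. So the conditions modulo $m$ of the introduction depend only on the Frobenius class in a finite extension of $k$, and $\delta(X,P)$ and $\delta(Q)$ are well defined. Clearly
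$$\ud(S(X,P))\leq\delta(X,P)\qquad\text{and}\qquad\ud(S(Q))\leq\delta(Q).$$
\end{para}

\begin{para}\label{Par:Images}
We use two known theorems on the image of $\Gamma$.

{\bf (a)} There is an integer $c\geq1$ such that the image of $\Gamma$ in $\Aut(A(\overline k)_{\rm tors})$ contains the homothety $t^c$ for every $t\in\widehat\IZ^\ast$. This is due to Serre; see \cite{Win}, Th\'eor\`eme 3.

{\bf (b)} If $Q\in A(k)$ has infinite order, then for all but finitely many $\ell$ and every power $m$ of $\ell$, the image of $\rho_{m,Q}$ contains $A[m]$. This is Ribet's Kummer theory \cite{Rib} in the form of \cite{Ber}, Theorem 1. It applies because the multiples of $Q$ are Zariski dense in $A$.
\end{para}

\begin{lem}\label{Lem:Homothety}
Let $c$ be as in \ref{Par:Images}.a.
\begin{enumerate}
\item The primes $\fp$ with $\ell\mid\#A(\kp)$ have density $O(\ell^{-1})$. Those with $\ell^{2gj}\mid\#A(\kp)$ have density $O(\ell^{-j})$, uniformly in $j\geq1$.
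\item Fix $\sigma_0\in\Gamma$ and an integer $m$ divisible by all prime numbers up to $2gc+1$. Consider the primes $\fp$ such that $A(\kp)[m]\cong A[m]^{\sigma_0}$ and such that no $\ell\leq y$ with $\ell\nmid m$ divides $\#A(\kp)$. For $y\geq2$ their density is $\gg(\log y)^{-2gc}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Chebotarev's theorem these densities are Haar measures of sets of elements $\sigma$ in the image of $\Gamma$. We may compute them by replacing $\sigma$ with $t^c\sigma$ and averaging over $t$ first. Let $\alpha_1,\ldots,\alpha_{2g}$ be the eigenvalues of $\sigma$ on the $\ell$--adic Tate module, so that
$$\det(t^c\sigma-1)=\prod_{i=1}^{2g}(t^c\alpha_i-1).$$
This vanishes modulo $\ell$ for at most $2gc$ values of $t\in\IF_\ell^\ast$. If it is divisible by $\ell^{2gj}$, one factor has valuation at least $j$. The $t\in\IZ_\ell^\ast$ for which a given factor does so lie in one coset of $\{t\mid t^c\equiv1\bmod\ell^j\}$, which has measure at most $4c\ell^{-j}$. This proves (1).

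For (2), take $\sigma$ acting on $A[m]$ as $\sigma_0$ does, and average over $t\in\prod_{\ell\nmid m}\IZ_\ell^\ast$. The density is at least
$$\frac1{[k(A[m]):k]}\prod_{\ell\leq y,\ \ell\nmid m}\Big(1-\frac{2gc}{\ell-1}\Big).$$
All factors are positive, and Mertens's theorem gives the claim.
\end{proof}

\begin{cor}\label{Cor:Small}
Let $U_y(X,P)$ be the set of primes $\fp$ such that the order of $\red_\fp(P)$ in $A(\kp)/\red_\fp(X)$ has no prime factor $\ell\leq y$. Let $U_y(Q)$ be the set of primes such that $i_\fp(Q)$ has no such factor. Then
$$\ld(U_y(X,P))\geq\delta(X,P)\qquad\text{and}\qquad\ld(U_y(Q))\geq\delta(Q).$$
\end{cor}

\begin{proof}
Let $\eta>0$. By Lemma \ref{Lem:Homothety} there is an integer $m$ which kills the $\ell$--primary part of $A(\kp)$ for every $\ell\leq y$, for all $\fp$ outside a set of density less than $\eta$. For such $\fp$, the condition $\red_\fp(P)\in\red_\fp(X)+mA(\kp)$ implies $\fp\in U_y(X,P)$. Hence $\ld(U_y(X,P))\geq\delta(X,P)-\eta$. The argument for $U_y(Q)$ is the same.
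\end{proof}

\section{Prime factors of moderate size}

We now assume GRH and exclude the prime factors between a large constant $y$ and a power of $x$. This is the only use we make of the hypothesis.

\begin{para}\label{Par:Rare}
A property of $\fp$, which may depend on $x$ and $y$, will be called \emph{rare} if there is a constant $c_0$ such that for every sufficiently large $y$ at most
$$\Big(\frac{c_0}y+o(1)\Big)\frac x{\log x}\qquad(x\to\infty)$$
primes of norm at most $x$ have it. Only $O(x^{1/2})$ primes have residue characteristic at most $x^{1/2}$. When $\ell\leq x^{1/2}$ we may therefore suppose that $\fp\nmid\ell$.

Let $L|k$ be a Galois extension with group $G$, unramified away from $\ell$ and the primes of bad reduction, with $\#G\leq\ell^{24g^3}$. The logarithm of the discriminant of $L$ is then $O([L:\IQ]\log\ell)$ by \cite{Ser}, Proposition 5. Let $C\subseteq G$ be stable under conjugation. By the effective Chebotarev theorem of Lagarias and Odlyzko (\cite{Ser}, Th\'eor\`eme 4), for $x\geq\ell$ the number of unramified primes of norm at most $x$ with Frobenius class in $C$ is
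\begin{equation}\label{Eq:Cheb}
\frac{\#C}{\#G}\Li(x)+O\big(\#C\cdot x^{1/2}\log x\big).
\end{equation}
\end{para}

\begin{prop}\label{Pro:MediumGeneral}
Let $Q\in A(k)$ be of infinite order and set $\theta:=1/(60g^3)$. It is rare that $e_\fp(Q)$ has a prime factor $\ell$ with $y<\ell\leq x^\theta$.
\end{prop}

\begin{proof}
Put $m=\ell^{4g}$ and let $G$ be the image of $\rho_{m,Q}$. We have $\#G\leq m^{4g^2+2g}\leq\ell^{24g^3}$, and $G$ contains $A[m]$ if $y$ is large, by \ref{Par:Images}.b. Write $H_\sigma:=A[m]/(\sigma-1)A[m]$. Let $C$ be the set of $(t,\sigma)\in G$ such that either $\det(\sigma-1)\equiv0\bmod m$, or the order of $t$ in $H_\sigma$ is less than the exponent of $H_\sigma$. This set is stable under conjugation.

If $m\nmid\#A(\kp)$, then $A(\kp)/mA(\kp)$ is the $\ell$--primary part of $A(\kp)$. By \eqref{Eq:Kummer}, the Frobenius class of $\fp$ thus lies in $C$ whenever $\ell\mid e_\fp(Q)$.

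By Lemma \ref{Lem:Homothety}, the first condition defining $C$ holds for a proportion $O(\ell^{-2})$ of $G$. The second requires $H_\sigma\neq0$, which holds for a proportion $O(\ell^{-1})$ of the $\sigma$. For each such $\sigma$ it confines $t$ to a proper subgroup of $A[m]$. So $\#C/\#G=O(\ell^{-2})$. Summing \eqref{Eq:Cheb} over $y<\ell\leq x^\theta$ gives $O(\Li(x)/y+x^{11/12}\log x)$.
\end{proof}

\begin{para}\label{Par:CM}
For the rest of this section, suppose that $\End_k(A)$ is the ring of integers $\cO$ of a field $E$ of degree $2g$. Put $d:=[k:\IQ]$. We recall the following from \cite{Shi}, \S\S7--8 and \cite{ST}, \S7.

For a nonzero ideal $\fa\subseteq\cO$, the module $A[\fa]$ is free of rank one over $\cO/\fa$, and the kernel of $\fa$ on any good reduction of $A$ is a group scheme of order $N\fa$. The Frobenius endomorphism at $\fp$ is the reduction of an element $\pi_\fp\in\cO$. Consider the polynomial map of $\IQ$--vector spaces
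$$\nu:k\longrightarrow E,\qquad\nu(\alpha):=\textstyle\det_E(\alpha\mid\Lie A).$$
The main theorem of complex multiplication provides a nonzero ideal $\ff\subseteq\cO_k$ and a homomorphism $\psi$ from the fractional ideals prime to $\ff$ to $E^\ast$, such that
$$\psi(\fp)=\pi_\fp\qquad\text{and}\qquad\psi(\alpha\cO_k)=\nu(\alpha)\quad\text{for }\alpha\equiv1\bmod\ff.$$

For an embedding $\tau:E\to\IC$, let $\Phi_\tau$ be the set of embeddings $\iota:k\to\IC$ such that $\tau$ belongs to the CM type of $A\otimes_\iota\IC$. It has $d/2$ elements, and
$$\tau(\nu(\alpha))=\prod_{\iota\in\Phi_\tau}\iota(\alpha).$$
The sets $\Phi_\tau$ are pairwise distinct. Indeed, the equivalence relation $\Phi_\tau=\Phi_{\tau'}$ is invariant under $\Aut(\IC)$, so its classes are the fibres of restriction to a subfield $E_0\subseteq E$. The CM type of $A\otimes_\iota\IC$ is a union of classes, hence is induced from $E_0$. As $A$ is geometrically simple, this forces $E_0=E$.
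\end{para}

\begin{lem}\label{Lem:Codim}
Identify $\cO_k$ with $\IZ^d$. Let $b\in E^\ast$ and $j\in\{1,2\}$. There is a closed subscheme $Z_j(b)\subseteq\IA^d_\IZ$, flat over $\IZ$ and of codimension at least $j$, with the following property. For all sufficiently large $\ell$ and all $\alpha\in\cO_k$, if the ideal generated by $b\nu(\alpha)-1$ in $\cO/\ell\cO$ has index at least $\ell^j$, then $\alpha\bmod\ell$ lies in $Z_j(b)(\IF_\ell)$.
\end{lem}

\begin{proof}
Write multiplication by $b\nu(\alpha)-1$ as a matrix in a $\IZ$--basis of $\cO$. Its entries are polynomials in the coordinates of $\alpha$ with rational coefficients. Let $Z_j(b)$ be the closure in $\IA^d_\IZ$ of the locus in $\IA^d_\IQ$ where this matrix has corank at least $j$. After inverting an integer, $Z_j(b)$ is defined by the vanishing of the corresponding minors. This gives the stated property.

Over $\IC$ we use the coordinates $z_\iota=\iota(\alpha)$. The matrix is conjugate to the diagonal matrix with entries
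$$\tau(b)\prod_{\iota\in\Phi_\tau}z_\iota-1.$$
These polynomials are irreducible. No two are proportional, because the $\Phi_\tau$ are distinct. So each of them vanishes in codimension one, and any two vanish simultaneously in codimension at least two.
\end{proof}

\begin{lem}\label{Lem:Degree}
Let $j\in\{1,2\}$, and let $\fa$ be an ideal of $\cO$ containing $\ell$ with $N\fa\geq\ell^j$. Then $[k(A[\fa]):k]\gg\ell^j$.
\end{lem}

\begin{proof}
We may suppose that $\ell$ is large. Then $\nu$ induces a homomorphism $(\cO_k/\ell\cO_k)^\ast\to(\cO/\fa)^\ast$. The source has at least $(\ell-1)^d$ elements. The kernel lies in $Z_j(1)(\IF_\ell)$, so it has $O(\ell^{d-j})$ elements. Hence the image has order $\gg\ell^j$.

Every class in the source has a representative $\alpha\equiv1\bmod\ff$. For it, $\nu(\alpha)$ is a product of Frobenius endomorphisms $\pi_\fp$ with $\fp\nmid\ell$. So the image is contained in the image of $\Gamma$ in $(\cO/\fa)^\ast$.
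\end{proof}

\begin{para}\label{Par:Ideal}
Let $\fa_{\fp,\ell}$ be the ideal of $\cO$ generated by $\ell$ and $\pi_\fp-1$. It kills $A(\kp)[\ell]$, so
$$\#A(\kp)[\ell]\leq N\fa_{\fp,\ell}.$$
This also holds when $\fp\mid\ell$. In particular, the $\ell$--primary part of $A(\kp)$ is cyclic unless $N\fa_{\fp,\ell}\geq\ell^2$. From now on we write $z:=x^{1/2}(\log x)^{-3}$.
\end{para}

\begin{prop}\label{Pro:MediumCM}
Let $A$ be as in \ref{Par:CM} and let $Q\in A(k)$ be of infinite order. It is rare that for some $\ell$ with $y<\ell\leq z$ we have $N\fa_{\fp,\ell}\geq\ell^2$ or $\ell\mid i_\fp(Q)$.
\end{prop}

\begin{proof}
We show that for large $\ell$, such a prime $\fp$ splits completely in one of boundedly many Galois extensions of $k$ of degree $\gg\ell^2$, all of the kind considered in \ref{Par:Rare}. Summing \eqref{Eq:Cheb} with $\#C=1$ then gives the bound $O(\Li(x)/y+x/(\log x)^2)$, which is enough.

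If $\fa:=\fa_{\fp,\ell}$ has norm at least $\ell^2$, then $\fp$ splits completely in $k(A[\fa])$ and Lemma \ref{Lem:Degree} applies. At most $2^{2g}$ ideals contain $\ell$.

Otherwise the $\ell$--primary part of $A(\kp)$ is cyclic and $\ell\mid i_\fp(Q)$. So $\lambda:=\fa_{\fp,\ell}$ is a prime of norm $\ell$, and $\red_\fp(Q)\in\ell A(\kp)$. We may suppose that $\ell$ is unramified in $E$, so that $A[\lambda]$ is a direct factor of $A[\ell]$. Projecting $\rho_{\ell,Q}$ to this factor gives
$$\rho_{\lambda,Q}:\Gamma\longrightarrow A[\lambda]\rtimes\IF_\ell^\ast.$$
By \eqref{Eq:Kummer}, Frobenius at $\fp$ lies in the kernel. In view of Lemma \ref{Lem:Degree}, it remains to see that the image contains $A[\lambda]$.

If it does not, the image has order prime to $\ell$. The $\lambda$--component of the cocycle $\sigma\mapsto\sigma Q'-Q'$ is then a coboundary. The Kummer map $A(k)/\ell A(k)\to H^1(\Gamma,A[\ell])$ is injective and $\cO$--linear, so $Q\in\lambda A(k)$. Since $A(k)$ is finitely generated and $Q$ has infinite order, this happens for finitely many $\lambda$ only.
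\end{proof}

\section{Some counting}

Larger prime factors are out of reach of \eqref{Eq:Cheb}. We prove two unconditional estimates to deal with them. The first one concerns cyclicity.

\begin{prop}\label{Pro:Sieve}
Let $A$ be as in \ref{Par:CM}. The number of primes $\fp$ of norm at most $x$ such that $N\fa_{\fp,\ell}\geq\ell^2$ for some $\ell>z$ is $o(x/\log x)$.
\end{prop}

\begin{proof}
We use Ekedahl's sieve \cite{Eke} in the following form (\cite{Bha}, Theorem 3.3). Let $Z\subseteq\IA^d_\IZ$ be closed of codimension at least two. The number of points of $\IZ^d\cap[-R,R]^d$ which reduce into $Z(\IF_\ell)$ for some $\ell>z$ is $O(R^d/z+R^{d-1})$.

Choose an integral ideal in each of the finitely many ray classes modulo $\ff$. Given $\fp\nmid\ff$, one of them, say $\fb$, satisfies $\fp\fb=\alpha\cO_k$ with $\alpha\equiv1\bmod\ff$. By Dirichlet's unit theorem we may multiply $\alpha$ by a unit congruent to $1$ modulo $\ff$ so that its coordinates are $O(x^{1/d})$. The pair $(\fb,\alpha)$ determines $\fp$, and
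$$\pi_\fp=\psi(\fb)^{-1}\nu(\alpha).$$
If $N\fa_{\fp,\ell}\geq\ell^2$ with $\ell>z$ and $x$ is large, then $\alpha$ reduces into $Z_2(\psi(\fb)^{-1})(\IF_\ell)$ by Lemma \ref{Lem:Codim}. So there are $O(x/z+x^{1-1/d})$ such primes.
\end{proof}

\begin{para}
The second estimate says that a subgroup of large rank seldom has a small reduction. The usual box principle \cite{Mat,GM86,AGM} gives the exponent $1+2/r$ below. That bounds reductions from below by at most $N\fp$, which is too little for $g\geq2$. We use an interpolation determinant instead, as in Laurent's method in transcendence theory.

The nonvanishing comes from the zero estimate of Masser, W\"ustholz and Philippon (\cite{Phi}, Th\'eor\`eme 2.1). For a geometrically simple $A$ with a fixed projective embedding it reads as follows. There is a constant $c_1$ such that, if $\Sigma\subseteq A(k)$ is a finite set containing $0$ with $\#\Sigma>c_1D^g$, then every form of degree $D$ which vanishes on all sums of $g$ elements of $\Sigma$ vanishes on $A$.
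\end{para}

\begin{prop}\label{Pro:Determinant}
Let $A$ be geometrically simple and let $\Lambda\subseteq A(k)$ be a subgroup of rank $r\geq1$. As $N\to\infty$, the number of primes $\fp$ with $\#\red_\fp(\Lambda)\leq N$ is $O(N^{1/g+2/r})$.
\end{prop}

\begin{proof}
Fix an embedding $A\subseteq\IP^e_k$. After discarding finitely many primes, points with the same reduction in $A(\kp)$ have the same reduction in $\IP^e(\kp)$. Let $M$ be the dimension of the degree $D$ part of the homogeneous coordinate ring of $A$. As $M\asymp D^g$, we can choose $D\asymp N^{1/g}$ with $M\geq2N$. Choose monomials $F_1,\ldots,F_M$ forming a basis of this space.

Let $\gamma_1,\ldots,\gamma_r\in\Lambda$ be linearly independent, and let $\Sigma$ consist of the points $\sum a_i\gamma_i$ with integers $0\leq a_i\leq H$. We take $H\asymp N^{1/r}$ so large that $\#\Sigma>c_1D^g$. By the zero estimate there are points $R_1,\ldots,R_M$, each a sum of $g$ elements of $\Sigma$, with coordinate vectors $\xi_j\in k^{e+1}$ such that
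$$\Delta:=\det\big(F_i(\xi_j)\big)_{1\leq i,j\leq M}\neq0.$$
Their absolute logarithmic heights satisfy $h(R_j)=O(H^2)$, by comparison with the N\'eron--Tate height.

For a place $v$ of $k$, let $|\cdot|_v$ extend the usual real or $p$--adic absolute value, and let $\|\cdot\|_v$ be the maximum norm. The quantity
$$|\Delta|_v\prod_{j=1}^M\|\xi_j\|_v^{-D}$$
does not depend on the scaling of the $\xi_j$. It is at most $M!$ if $v$ is archimedean, and at most $1$ otherwise. Suppose that $v=\fp$ with $\#\red_\fp(\Lambda)\leq N$, and scale so that $\|\xi_j\|_\fp=1$. Columns belonging to points with the same reduction are proportional modulo $\fp$. So the matrix has rank at most $N$ modulo $\fp$, and its determinant has valuation at least $M-N\geq M/2$. The product formula now yields
$$\frac M2\sum_\fp\log N\fp\;\leq\;[k:\IQ]\Big(\log M!+D\sum_{j=1}^Mh(R_j)\Big),$$
where $\fp$ ranges over the primes in question. Their number is therefore $O(\log M+DH^2)=O(N^{1/g+2/r})$.
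\end{proof}

\section{Proof of the Main Theorem}

We assume GRH throughout this section. We say that $A$ \emph{has CM} if $E=\End_k(A)\otimes\IQ$ is a field of degree $2g$. In that case we call points of $A(k)$ \emph{$s$--independent} if any $s$ or fewer of them are linearly independent over $E$ in $A(k)\otimes\IQ$. Everything will follow from the next statement, whose bounds do not depend on the number $n$ of points.

\begin{klem}\label{Lem:Key}
Let $Q_1,\ldots,Q_n\in A(k)$. In each of the following cases, the conclusion holds for all $\fp$ outside a set $T_y$ of upper density $O(1/y)$.
\begin{enumerate}
\item If the points are linearly independent over $\IZ$, then all but at most $7200g^9$ of the integers $e_\fp(Q_i)$ are $y$--smooth.
\item If $A$ has CM and the points are $2g$--independent, then all but at most $2g(2g-1)$ of the integers $i_\fp(Q_i)$ are $y$--smooth.
\item If $A$ has CM and the points are $s$--independent, with $s\geq 1$ as in the Main Theorem, then all but at most $2g(s-1)$ of the integers $j_\fp(Q_i)$ are $y$--smooth.
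\end{enumerate}
\end{klem}

\begin{proof}
We must show that the failure of the conclusion is rare. Let $x$ be large and $N\fp\leq x$. By Weil's bound, $\#A(\kp)\leq(4x)^g$.

(1) By Proposition \ref{Pro:MediumGeneral} we need only consider prime factors $\ell>x^\theta$ of $\#A(\kp)$. There are at most $g/\theta=60g^4$ of them. Put $r:=2g^2/\theta=120g^5$, and suppose that one such $\ell$ divides $e_\fp(Q_i)$ for $r$ indices $i$. Let $\Lambda$ be the group generated by these points. Its reduction is killed by the exponent of $A(\kp)$ divided by $\ell$, so it has index at least $\ell$. Thus $\#\red_\fp(\Lambda)\ll x^{g-\theta}$. There are finitely many possibilities for $\Lambda$, and
$$(g-\theta)\Big(\frac1g+\frac2r\Big)=1-\frac{\theta^2}{g^2}<1.$$
So this is rare, by Proposition \ref{Pro:Determinant}. For the remaining $\fp$, fewer than $60g^4\cdot120g^5$ of the $e_\fp(Q_i)$ fail to be $y$--smooth.

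(2) The variety $A$ is $k$--isogenous to one whose endomorphism ring is $\cO$. An isogeny changes $i_\fp$ and $j_\fp$ only at prime numbers dividing its degree, so we may suppose that $A$ is as in \ref{Par:CM}. By Propositions \ref{Pro:MediumCM} and \ref{Pro:Sieve}, we may also suppose that the $\ell$--primary part of $A(\kp)$ is cyclic for every $\ell>y$, and that no $i_\fp(Q_i)$ has a prime factor $\ell$ with $y<\ell\leq z$.

The integer $\#A(\kp)$ has at most $2g$ prime factors $\ell>z$. Suppose that one of them divides $i_\fp(Q_i)$ for $2g$ indices $i$. By cyclicity these points reduce into $\ell A(\kp)$, which is an $\cO$--submodule of index $\ell$. The $\cO$--module $\Lambda$ they generate has rank $4g^2$ over $\IZ$, and $\#\red_\fp(\Lambda)\ll x^{g-1/2}(\log x)^3$. Since
$$\Big(g-\frac12\Big)\Big(\frac1g+\frac2{4g^2}\Big)=1-\frac1{4g^2}<1,$$
this is rare by Proposition \ref{Pro:Determinant}. For the remaining $\fp$, each of the at most $2g$ large prime factors divides at most $2g-1$ of the indices.

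(3) If $s=2g$ this follows from (2), because $j_\fp$ divides $i_\fp$. Otherwise we make the same reductions as in (2). Any $s$ of the points now generate an $\cO$--submodule of finite index in $A(k)$, and we may suppose that $z$ exceeds all these indices. Let $\ell>z$ and let $G$ be the $\ell$--primary part of $\red_\fp(A(k))$, a cyclic group. If $\ell\mid j_\fp(Q_i)$, then $Q_i$ maps into the proper submodule $\ell G$ of $G$. This cannot happen for $s$ of the points. So each of the at most $2g$ large prime factors of $\#A(\kp)$ divides at most $s-1$ of the $j_\fp(Q_i)$.
\end{proof}

\begin{para}\label{Par:Twists}
We apply this to twists. For a character $\chi:\Gamma\to\{\pm1\}$ we identify $A^\chi(\overline k)$ with $A(\overline k)$, on which $\sigma\in\Gamma$ then acts as $\chi(\sigma)\sigma$. Let $\chi_1,\ldots,\chi_n$ be distinct characters and let $Q_i\in A^{\chi_i}(k)$ be of infinite order. These points lie in distinct eigenspaces of $\Gamma$ in $A(\overline k)\otimes\IQ$. So they are linearly independent over $\IZ$, and also over $E$ if $A$ has CM.

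For a nonempty subset $I\subseteq\{1,\ldots,n\}$, let $k_I$ be the extension of $k$ cut out by the characters $\chi_i\chi_j$ with $i,j\in I$. Over $k_I$ the twists $A^{\chi_i}$ with $i\in I$ become one abelian variety $B_I$. The Key Lemma applies to the points $Q_i\in B_I(k_I)$, $i\in I$.

We shall pass from a finite extension $k'$ to $k$ as follows. The primes of $k'$ with the same residue field as the prime of $k$ below them have density one, and at most $[k':k]$ primes lie above a given one. So a property of the reduction of a $k$--rational point which holds for a set of primes of $k'$ of positive upper density also holds for such a set of primes of $k$.
\end{para}

\begin{proof}[Proof of the Main Theorem]
Write $C:=2g(2g-1)$.

{\bf Part (1).} Let $c$ be as in \ref{Par:Images}.a for $A$, and fix an integer $m$ divisible by $4$ and by all prime numbers up to $4gc+1$. We first choose an element $\tau\in\Gamma$. In general we take $\tau=1$, so that the group of fixed points of $-\tau$ on $A[m]$ is $A[2]$.

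Suppose instead that some element fixes no nonzero point of $A[2]$. Raising it to a large power of $2$ gives an element $\tau$ with the same property which acts on $A[m]$ with odd order. A fixed point of $-\tau$ in $A[m]$ is then fixed by $-1$, so it lies in $A[2]$, and so it is zero.

Call $\chi$ \emph{exceptional} if the assertion fails for some point of infinite order of $A^\chi(k)$. Only finitely many characters are trivial on $\Gamma_m:=\Gal(\overline k|k(A[m]))$. It therefore suffices to prove the following.

\medskip
{\bf Claim.} \emph{At most $2C$ exceptional characters are nontrivial on $\Gamma_m$.}
\medskip

Suppose that there are $2C+1$ of them, say $\chi_i$, with offending points $Q_i$. Each $\chi_i$ takes the value $-1$ on half of the coset $\tau\Gamma_m$. So there are $\sigma_0\in\tau\Gamma_m$ and a set $I$ of $C+1$ indices such that $\chi_i(\sigma_0)=-1$ for all $i\in I$. The element $\sigma_0$ fixes $k_I$ and acts on $B_I[m]$ as $-\tau$ acts on $A[m]$. Squares in $\Gamma$ also fix $k_I$, and they act on $B_I$ as they do on $A$. Hence \ref{Par:Images}.a holds for $B_I$ over $k_I$ with the integer $2c$.

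By Lemma \ref{Lem:Homothety}, there is a set of primes $\fp$ of $k_I$ of density $\gg(\log y)^{-4gc}$ for which the largest subgroup of $B_I(\kp)$ of $y$--smooth order is $(\IZ/2\IZ)^{2g}$ in the first case, and is trivial in the second. For large $y$, this density exceeds the upper density $O(1/y)$ of the set $T_y$ of Key Lemma \ref{Lem:Key}.2. Fix such a $y$ and remove $T_y$. A set of positive lower density remains.

For each $\fp$ in this set, at least one of the $C+1$ integers $i_\fp(Q_i)$ is $y$--smooth. That integer divides $4^g$ in the first case and equals $1$ in the second. So one of the points $Q_i$ has this property for a set of primes of positive upper density. Passing from $k_I$ to $k$ contradicts the choice of $Q_i$.

{\bf Part (2).} Write $B_i=A^{\chi_i}$. For the statement on subgroups, choose $Q_i\in X_i$ of infinite order. Let $S_i$, $U_i$ and $\delta_i$ denote either $S(Q_i)$, $U_y(Q_i)$ and $\delta(Q_i)$, or the corresponding objects for $(X_i,P_i)$. If $\fp\in U_i$ and $i_\fp(Q_i)$ is $y$--smooth, then $\fp\in S_i$.

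For each nonempty $I$ apply Key Lemma \ref{Lem:Key}.2 to $B_I$. Let $T$ be the set of primes of $k$ which lie below one of the resulting exceptional sets or at which some $\chi_i$ is ramified. Then $\ud(T)=O(1/y)$. A prime $\fp\notin T$ divides the indices into at most two classes $I$, according to the value of $\chi_i$ at Frobenius, and it splits completely in $k_I$ for each of them. So at most $2C$ of the integers $i_\fp(Q_i)$ are not $y$--smooth. In terms of indicator functions,
\begin{equation}\label{Eq:Indicator}
\sum_{i=1}^n\mathbf 1_{U_i}\leq\sum_{i=1}^n\mathbf 1_{S_i}+2C+n\mathbf 1_T.
\end{equation}
By Corollary \ref{Cor:Small} this gives $\sum\delta_i\leq\sum\ud(S_i)+2C+O(1/y)$. Now let $y$ tend to infinity. The terms $\delta_i-\ud(S_i)$ are nonnegative by \ref{Par:Kummer}.

{\bf Part (3).} A $\IQ$--vector space is not a finite union of proper subspaces. So if the image of a subgroup $X$ in $V$ is contained in none of finitely many given subspaces, then some point of $X$ lies outside all of them.

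Suppose that the first assertion fails for some $\varepsilon>0$. For any $n$ we can then find pairs $(X_i,P_i)$ with
$$\ud(S(X_i,P_i))<\delta(X_i,P_i)-\varepsilon$$
and $s$--independent points $Q_i\in X_i$, for $1\leq i\leq n$. Indeed, at each step we only have to avoid the subspaces spanned by fewer than $s$ of the earlier points. If $\fp\in U_y(X_i,P_i)$ and $j_\fp(Q_i)$ is $y$--smooth, then $\fp\in S(X_i,P_i)$. So Key Lemma \ref{Lem:Key}.3 gives \eqref{Eq:Indicator} with $2g(s-1)$ in place of $2C$. As before we obtain $n\varepsilon\leq2g(s-1)$, which is false for large $n$.

Finally, let $X$ span a subspace of dimension at least $s$. In the same way we find $2g(s-1)+1$ points of $X$ which are $s$--independent. For every $\fp\notin T_y$, one of them has $y$--smooth $j_\fp$. Thus $U_y(X,P)\subseteq S(X,P)\cup T_y$, and $\ld(S(X,P))\geq\delta(X,P)-O(1/y)$. Letting $y$ tend to infinity shows that the density exists and equals $\delta(X,P)$.
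\end{proof}

\begin{thm}\label{Thm:General}
Assume GRH. Let $A$ be any geometrically simple abelian variety over a number field $k$. For all but finitely many quadratic twists $B$ of $A$ and every $Q\in B(k)$ of infinite order, the exponent of $B(\kp)$ divides $2o_\fp(Q)$ for a set of primes of positive upper density. If some element of $\Gamma$ fixes no nonzero point of $A[2]$, the factor $2$ can be omitted.
\end{thm}

\begin{proof}
Repeat the proof of part (1) above with $C=7200g^9$, with $e_\fp$ in place of $i_\fp$, and with case (1) of the Key Lemma in place of case (2). Complex multiplication was not used elsewhere. For the primes obtained, the $y$--smooth part of the exponent of $B_I(\kp)$ is $2$ in the first case and $1$ in the second. A $y$--smooth $e_\fp(Q_i)$ divides it.
\end{proof}

\begin{cor}\label{Cor:Example}
Assume GRH. Let $q$ be an odd prime and let $J_d$ be the Jacobian of $dy^2=x^q+2$. For all but finitely many squarefree integers $d$, every point of infinite order of $J_d(\IQ)$ generates $J_d(\IF_p)$ for a set of primes $p$ of positive upper density.
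\end{cor}

\begin{proof}
Over $k=\IQ(\zeta_q)$ the variety $J_1$ has complex multiplication by $k$, and it is geometrically simple (\cite{Shi}, \S8.4). The group $J_1[2]$ consists of the sets of roots of $x^q+2$ of even cardinality. Some element of $\Gamma$ permutes the $q$ roots cyclically, and it fixes no nonempty set of this kind. Each quadratic twist of $J_1$ over $k$ comes from at most two values of $d$. Apply part (1) of the Main Theorem and pass from $k$ to $\IQ$ as in \ref{Par:Twists}.
\end{proof}

\begin{rem}
Galois conjugation turns the Key Lemma into a statement about lower densities for individual points. Let $A$ have CM and let $L|k$ be a finite Galois extension. Suppose that $Q\in A(L)$ has $n$ conjugates which are independent over $E$. For these conjugates, the sets of primes of $L$ at which they are primitive all have the same counting function. The argument leading to \eqref{Eq:Indicator} therefore gives, over $L$,
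$$\delta(Q)-\frac{2g(2g-1)}n\;\leq\;\ld(S(Q))\;\leq\;\ud(S(Q))\;\leq\;\delta(Q).$$
\end{rem}

\medskip
{\bf Question 1.} Can the exceptions in the Main Theorem be removed? For a single point $Q$ of infinite order, one would need to show that $i_\fp(Q)$ has a prime factor greater than $z$ for only $o(x/\log x)$ primes of norm at most $x$.

\medskip
{\bf Question 2.} Let $A$ be geometrically simple with commutative geometric endomorphism ring. Is it rare that the $\ell$--primary part of $A(\kp)$ fails to be cyclic for some $\ell>y$? If so, the proof of Theorem \ref{Thm:General} would extend part (1) of the Main Theorem to $A$.

\end{document}
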